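\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\title{Transmission loci and Hurwitz--Brill--Noether theory with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
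Pflueger showed that a degree $k$ cover of the line can be Hurwitz--Brill--Noether general while totally ramified at two points, and that its transmission loci at these points obey the expected dimension bound. In characteristic $0$, we extend this to any number $n$ of special fibers, with arbitrary ramification profiles and over arbitrary points, in every genus $g\geq 20nk^2$. The underlying statement is that pushing line bundles forward gives a flat map to the stack of vector bundles with $n$ flags. For that statement the order $nk^2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

How much ramification can a cover of the line carry before its line bundles take notice? Let $f\colon C\to\PP^1$ have degree $k$ and genus $g$. A line bundle on $C$ pushes forward to a sum $\cO(\vec e)=\cO(e_1)\oplus\cdots\oplus\cO(e_k)$, and the \emph{splitting locus} $W^{\vec e}(f)\subset\Pic(C)$ consists of the line bundles for which this sum has type $\vec e$ or a more special type. Its expected codimension is $u(\vec e)=h^1(\End\cO(\vec e))$. For a general cover the expectation is correct, by work of H.~Larson \cite{Lar} and Cook-Powell--Jensen \cite{CPJ}, and the finer geometry was worked out by Larson, Larson and Vogt \cite{LLV}; see also \cite{FFR}. A general cover, however, is simply branched.

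One point of total ramification does no harm, and neither does a second. For two such points $p,q$, Pflueger \cite{Pfl} records the numbers $h^0(\cL(ap-bq))$ in a \emph{transmission permutation} $\tau$, which lies in the extended affine symmetric group $\widetilde\Sigma_k$. He says that $(C,p,q)$ has \emph{$k$-general transmission} if each locus
\[W^\tau(C,p,q)=\big\{\cL:\ h^0(\cL(ap-bq))\geq\#\{m\geq b:\tau(m)\leq a\}\text{ for all }a,b\big\},\]
taken in the degree determined by $\tau$, has codimension at least the length $\inv_k(\tau)$. His main theorem \cite[Theorem 1.7]{Pfl} gives this property for a very general point in some component of the space of such covers. Aggarwal \cite{Agg} extended the results of \cite{LLV} to these loci, and Bud and Haburcak \cite{BH} gave an inductive treatment for one point.

The proofs in \cite{Pfl,Agg} use a chain of elliptic curves, and a chain has only two ends. Further special fibers have to be placed on a component over which we have little control. The aim of this paper is to show that a long enough chain makes up for any such component.

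\subsection{Flagged bundles}
Fix $k\geq2$, $n\geq1$, distinct points $x_1,\dots,x_n\in\PP^1$, and partitions $\mu_1,\dots,\mu_n$ of $k$. The points need not be general. Let $\cH_g(\mu)$ be the Hurwitz space of connected covers of degree $k$ and genus $g$, with monodromy group $S_k$, which have profile $\mu_i$ over $x_i$ and are simply branched elsewhere. It is smooth, and the
\[B=2g+2k-2-\sum_i\big(k-\ell(\mu_i)\big)\]
remaining branch points are local coordinates. When $B>0$, the monodromy condition says that $f$ does not factor nontrivially. It replaces the condition in \cite{Pfl} that $p-q$ have order exactly $k$.

A \emph{marking} of $f$ is an ordering $f^*x_i=p_{i,1}+\cdots+p_{i,k}$ of each special fiber, with points repeated according to multiplicity. Given a marking, the subsheaves $f_*\cL(-p_{i,1}-\cdots-p_{i,a})$ define a complete flag in the fiber of $f_*\cL$ at $x_i$. Let $\Bun$ be the smooth stack of rank $k$ bundles on $\PP^1$ with complete flags at $x_1,\dots,x_n$. We obtain a morphism
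\[\Phi\colon\{(f,\text{marking},\cL):f\in\cH_g(\mu)\}\longrightarrow\Bun .\]

\subsection{Transmission loci for $n$ fibers}
Put $P_i(a)=p_{i,1}+\cdots+p_{i,a}$ for $0\le a\le k$, and extend by $P_i(a+k)=P_i(a)+f^*x_i$. For a degree $d$ and a function $s\colon\ZZ^n\to\ZZ$, set
\[W^s(f)=\Big\{\cL\in\Pic^d(C):\ h^0\Big(\cL\big(-\textstyle\sum_i P_i(a_i)\big)\Big)\geq s(\vec a)\text{ for all }\vec a\in\ZZ^n\Big\}.\]
If all the special fibers are totally ramified, this bounds the sections of every twist of $\cL$ by the $n$ ramification points. These numbers depend only on the flagged bundle, so $W^s(f)$ is the preimage of a closed substack $\cZ^s\subset\Bun$, which does not depend on $f$. The \emph{expected codimension} of $W^s(f)$ is that of $\cZ^s$, component by component. With two flags it is a number of inversions. With three or more, flagged bundles generally have moduli and are no longer classified by permutations, so we state our theorem in terms of $\Phi$.

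\subsection{Results}

\begin{thm}\label{thm:main}
Suppose that $g\geq20nk^2$. Then $\cH_g(\mu)$ is nonempty and irreducible, and over a dense open subset of it, $\Phi$ is flat with normal, local complete intersection fibers.

Consequently, if $\cZ\subset\Bun$ is a locally closed substack of pure codimension $c$, then for a general $f\in\cH_g(\mu)$ with any marking, the preimage of $\cZ$ in $\Pic^d(C)$ is empty or of pure dimension $g-c$. It is reduced, normal, or Cohen--Macaulay whenever $\cZ$ is.
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $g\geq20nk^2$, and let $f\in\cH_g(\mu)$ be general.
\begin{enumerate}
\item Every component of every locus $W^s(f)$ has the expected codimension.
\item If $p,q$ are points of total ramification over two of the $x_i$, then $(C,p,q)$ has $k$-general transmission, whatever the other profiles are.
\item The cover is Hurwitz--Brill--Noether general. More precisely, $W^{\vec e}(f)$ is empty if $u(\vec e)>g$. Otherwise it is normal and Cohen--Macaulay of dimension $g-u(\vec e)$, and it is irreducible if this dimension is positive.
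\end{enumerate}
\end{cor}

The hypothesis on the genus in Theorem~\ref{thm:main} has the correct order of magnitude.

\begin{prop}\label{prop:sharp}
If $\Phi$ is flat at even one point, then $3g\geq n\binom k2-k^2-2k+3$. In particular, $g>nk^2/60$ when $n\geq3$ and $k\geq10$.
\end{prop}

We do not claim that Corollary~\ref{cor:main} needs so large a genus. For two totally ramified fibers, the results of \cite{Pfl,Agg} hold in every genus and characteristic. What is new here is the passage to arbitrarily many fibers of arbitrary type.

\subsection{Null tensors and elliptic chains}
Where $\Phi$ fails to be smooth, there is a tensor that is killed by the Petri map and also by the motion of every simple branch point. We call it \emph{null}. The second condition is a version of the Gaussian map of Arbarello and Cornalba \cite{AC}. The idea of studying flags on the total space over moduli, rather than on one Picard variety, is that of Pflueger's versality theorem \cite{PflV}.

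We follow the vanishing order of a null tensor along a chain, as in the proofs of Petri's theorem by Eisenbud--Harris \cite{EH} and Welters \cite{Wel} and of its Hurwitz analogue in \cite{Lar,Agg}. The order never decreases, and the special fibers confine it to an interval of length $2nk$. It is therefore constant on long stretches of the chain. The main new step is to show, using elliptic curves with independent moduli, that on such a stretch the line bundles can hardly move, and the Demazure product of their transmission permutations has at most about two thirds of the maximum length. The locus where $\Phi$ is not smooth is then too small to contain a component of any fiber.

\section*{Conventions}
We work over $\CC$. For $c\in\PP^{k-1}(\CC)$, the field $\QQ(c)$ is generated by the ratios of the coordinates, which are indexed by $\ZZ/k$. The $j$-invariant is written $J$. The simple reflections of the affine symmetric group are $\sigma_m$, for $m\in\ZZ/k$, and $\star$ is the Demazure product. Splitting loci carry their reduced structure.

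\section{Null tensors}\label{sec:null}

This section identifies the obstruction to smoothness of $\Phi$ and defines its order at a point of total ramification. Put $\cE=f_*\cL$. Duality for $f$ gives
\[\End(\cE)\otimes\omega_{\PP^1}=f_*\cL\otimes f_*(\omega_C\otimes\cL^{-1}),\]
where $s\otimes t$ acts by $y\mapsto s\operatorname{Tr}(ty)$. A \emph{tensor} is a local section of this bundle.

\begin{defn}
Let $f$ be simply branched over an open set $V$. A tensor $\varphi$ on $V$, written locally as $\sum s_j\otimes t_j$, is \emph{null} if
\[\sum s_jt_j=0\quad\text{and}\quad\sum(ds_j)\,t_j\ \text{ vanishes at each ramification point over }V.\]
Let $D=x_1+\cdots+x_n$. For $f\in\cH_g(\mu)$, a line bundle $\cL$ is \emph{critical} if some nonzero $\varphi\in H^0(\End(\cE)\otimes\omega_{\PP^1}(D))$ is null on $\PP^1\setminus D$.
\end{defn}

Here $ds_j$ is computed in a local trivialization of $\cL$, and the first equation makes the choice irrelevant. Moving a function on $\PP^1$ across the tensor sign changes the second sum by a multiple of its differential, which vanishes at the ramification points. The critical locus is closed in the relative Picard scheme, since the projectivized spaces of sections are proper over it and nullity is a closed condition.

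\begin{lemma}\label{lem:smooth}
The morphism $\Phi$ is smooth wherever $\cL$ is not critical.
\end{lemma}

\begin{proof}
The tangent space of $\Bun$ is $H^1(\mathcal P)$, where $\mathcal P$ is the sheaf of endomorphisms preserving the flags. Since $\mathcal P\supset\End(\cE)(-D)$, a cotangent vector $\varphi\in H^0(\mathcal P^\vee\otimes\omega_{\PP^1})$ is a section of $\End(\cE)\otimes\omega_{\PP^1}(D)$. We show that $\varphi$ is null if it annihilates the image of $d\Phi$.

Deformations of $\cL$ act through $f_*\cO_C\to\mathcal P$. The Serre dual map sends $\varphi$ to $\sum s_jt_j\in H^0(\omega_C)$, so this sum is zero.

Near a simple branch point outside $D$, write the ramified sheets as $x=\xi^2$, trivialize $\cL$, and give $\cE$ a basis consisting of $1,\xi$ and generators for the other sheets. Deform the equation to $x=\xi^2+\epsilon$, keeping $\cL$ trivial on this disc and changing nothing elsewhere. Over the punctured disc, $\xi$ is replaced by $\xi(1-\epsilon/2x)$. The resulting class in $H^1(\mathcal P)$ is thus $-1/2x$ times the projection onto the basis vector $\xi$. Its residue pairing with $\varphi$ is $-\frac12$ times the $(\xi,\xi)$ entry of $\varphi/dx$ at $x=0$. Since $\operatorname{Tr}(\xi\,d\xi)=dx$, that entry is the value of $\sum(ds_j)t_j/d\xi^2$ at $\xi=0$.
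\end{proof}

Let $p$ be a point of total ramification, and let $\xi$ be a local coordinate such that $\xi^k$ is a coordinate on the base. After trivializing $\cL$, a nonzero meromorphic tensor has a unique expansion
\begin{equation}\label{eq:expand}
\varphi=\sum_{r\in\ZZ}\ \sum_{a\in\ZZ/k}C_{a,r}\ \xi^a\otimes\xi^{r-a}\frac{d\xi}{\xi}.
\end{equation}
The least $r$ that occurs is $\ord_p\varphi$, and the corresponding $(C_{a,r})_a\in\PP^{k-1}$ is the \emph{leading vector}. Neither depends on the choices. The entries of the leading vector of a null tensor sum to zero.

The tensor $s\otimes t$ has order $\ord s+\ord t+1$. Suppose that $f(p)$ is $0$ or $\infty$, that $s_1,\dots,s_k$ have distinct orders modulo $k$, and that the same is true of $t_1,\dots,t_k$. Then the tensors $f^ms_i\otimes t_j$ have distinct leading monomials in \eqref{eq:expand}. So there is \emph{no cancellation}: the order of a linear combination of them is the least order of its terms.

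\begin{lemma}\label{lem:end}
Let $f\colon C\to\PP^1$ have genus $g_0$ and be totally ramified at $q=f^{-1}(\infty)$. Let $D$ be an effective divisor of degree $n\geq0$ on $\mathbb A^1$. Every nonzero section $\varphi$ of $\End(\cE)\otimes\omega_{\PP^1}(D)$ over $\mathbb A^1$ has $\ord_q\varphi\leq2g_0-1+nk$.
\end{lemma}

\begin{proof}
The $\CC[f]$-modules of sections of $\cL$ and of $\omega_C\otimes\cL^{-1}(f^*D)$ on $C\setminus q$ have bases with distinct orders modulo $k$: take a section of maximal order in each residue class. These orders are at most $\deg\cL$ and $2g_0-2-\deg\cL+nk$, respectively, and there is no cancellation.
\end{proof}

\section{The genus $1$ case}\label{sec:genus1}

Let $(E,p,q)$ be a twice-marked curve of genus $1$ such that $p-q$ has order $k$ and $J(E)$ is transcendental, and let $f$ have divisor $kp-kq$. A curve that covers $\PP^1$ with three branch points is defined over $\overline\QQ$, so $f$ has two simple branch points in $\CC^*$.

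Let $\cL$ have degree $1$. We say that it \emph{has letter} $m\in\ZZ/k$ if $\cL\cong\cO_E(q+m(q-p))$. By \cite[\S4]{Pfl}, its transmission permutation is then $\sigma_m$, and is the identity if $\cL$ has no letter. For a nonzero tensor $\varphi$ on $\CC^*$, put
\[r=\ord_p\varphi,\qquad r'=-\ord_q\varphi .\]
Let $c$ be the leading vector at $p$, and let $c'$ be the leading vector at $q$, reindexed by $a\mapsto-a$. This section is devoted to the following theorem.

\begin{thm}\label{thm:genus1}
A nonzero null tensor has $r\leq r'$. Those with $r=r'$ have the following properties.
\begin{enumerate}
\item Given $(E,p,q)$, $r$, and either one of $c,c'$, there are finitely many possibilities for $\cL$, and for $\varphi$ up to scale.
\item If $k\mid r$, then $c'=c$. If moreover $\cL$ has letter $m$, then $c_{-m}=c_{-m-1}$.
\item Suppose that $k\nmid r$, that $\cL$ has letter $m$, and that $J(E)$ is transcendental over each of $\QQ(c)$ and $\QQ(c')$. Then $k\geq3$, the entries of $c$ and of $c'$ are invariant under $a\mapsto r-1-2m-a$, and the entries of $c'$ are not invariant under any nonzero translation of $\ZZ/k$.
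\end{enumerate}
\end{thm}

Twisting $\cL$ by $m(q-p)$ subtracts $m$ from the indices of $c$ and $c'$. So whenever $\cL$ has a letter, we take it to be $0$.

\subsection{Theta functions}
Write $E=\CC/(\ZZ+\ZZ\Omega)$ with $p=0$ and $q=\eta=1/k$. Put $Q=e^{2\pi i\Omega}$ and
\[\theta(z)=2Q^{1/8}\sin(\pi z)\prod_{m\geq1}(1-Q^m)(1-Q^me^{2\pi iz})(1-Q^me^{-2\pi iz}),\qquad h=\frac{\theta(z)}{\theta(z-\eta)} .\]
We may take $f=h^k$. The ramification points over $\CC^*$ are the two zeros of the elliptic function $s_*=h'/h$, and they sum to $\eta$. Write $\cL=\cL_v(q)$, where sections of $\cL_v$ are functions with period $1$ and multiplier $e^{2\pi iv}$ along $\Omega$. Letter $0$ corresponds to $v=0$. On $E\setminus\{p,q\}$ we have sections
\[s_a=h^a\,\frac{\theta(z-v-(a+1)\eta)}{\theta(z-\eta)},\qquad t_b=h^b\,\frac{\theta(z+v-(b+1)\eta)}{\theta(z-\eta)}\,dz\]
of $\cL$ and $\omega_E\otimes\cL^{-1}$, with $s_{a+k}=-fs_a$ and $t_{b+k}=-ft_b$.

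\begin{lemma}\label{lem:monotone}
A nonzero null tensor has $r\leq r'$. If $r=r'$, then unless $\cL$ has a letter and $k\mid r$, we can write
\begin{equation}\label{eq:level}
\varphi=\sum_{a\in\ZZ/k}y_a\,s_a\otimes t_{r-1-a},\qquad y_a\in\CC .
\end{equation}
\end{lemma}

\begin{proof}
If $\cL$ has no letter, the functions $s_a$ and $t_a/dz$ have orders exactly $a$ at $p$ and $-1-a$ at $q$. By Riemann--Roch, the $s_a$ and the $t_b$ are bases for the sections on $E\setminus\{p,q\}$. Each $s_a\otimes t_b$ has $r=r'=a+b+1$, and both claims follow because there is no cancellation.

If $v=0$, then $s_0=s_{-1}=1$. We use instead the basis $\tilde s_a$, where $\tilde s_{jk-1}=f^js_*$ and $\tilde s_a=s_a$ otherwise. Let $\varepsilon_a$ be $-1$ for $a\equiv0$, $1$ for $a\equiv-1$, and $0$ otherwise. The function $\tilde s_a$ has orders $a$ and $-1-a-\varepsilon_a$ at $p$ and $q$. There is no cancellation at either point, so $\tilde s_a\otimes\tilde s_b\,dz$ can occur in $\varphi$ only if
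\begin{equation}\label{eq:terms}
r\leq a+b+1\quad\text{and}\quad a+b+1+\varepsilon_a+\varepsilon_b\leq r'.
\end{equation}

Suppose that $r>r'$. Then one factor of each term is a power of $f$, up to sign, so $\varphi=\psi\otimes dz+1\otimes\psi_1dz$ for some functions $\psi,\psi_1$. Nullity gives $\psi_1=-\psi$. Powers of $f$ in $\psi$ now cancel, and by \eqref{eq:terms} we may take $\psi=s_a$ for a single $a$ with $\varepsilon_a=0$. By the second nullity condition, $s_a'/s_*$ is regular away from $p,q$. Its orders there are at least those of $s_a$, so it is a constant multiple of $s_a$. The constant is $a$ when computed at $p$ and $a+1$ when computed at $q$, a contradiction.

If $r=r'$ and $k\nmid r$, then \eqref{eq:terms} excludes $\varepsilon_a=1$ and $\varepsilon_b=1$. Since $s_{jk}=s_{jk-1}$, we are free to lower by one any index divisible by $k$. This brings each term to the form \eqref{eq:level}.
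\end{proof}

For $\varphi$ as in \eqref{eq:level}, put $\alpha_a=v+(a+1)\eta$, $\beta_a=v+(a-r)\eta$, and
\[M(z,w)=\sum_ay_a\,\theta(z-\alpha_a)\,\theta(w+\beta_a).\]
Using $h$ and $1/h$ as local coordinates, we can normalize the leading vectors so that
\begin{equation}\label{eq:c}
c_a=y_a\,\theta(\alpha_a)\theta(\beta_a),\qquad c'_a=y_a\,\theta(\alpha_a-\eta)\theta(\beta_a+\eta).
\end{equation}

\begin{lemma}\label{lem:M}
If $\varphi$ is null, then $M$ vanishes on the diagonal $z=w$. If also $k\nmid r$, then so do $M_z$, $M_w$ and $M_{zz}-M_{ww}$.
\end{lemma}

\begin{proof}
The first nullity condition says that $M(z,z)=0$. Given this, the second says that $M_z(z,z)$ vanishes at the zeros of $s_*$. Differentiating the functional equation of $M$ shows that $M_z(z,z)$ is a theta function of order two. If it is nonzero, its zeros sum to $\alpha_a-\beta_a=(r+1)\eta$. The zeros of $s_*$ sum to $\eta$, so $M_z(z,z)=0$ when $k\nmid r$. The remaining identities follow by differentiating along the diagonal.
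\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus1}, parts (1) and (2)]
We begin with (2). Multiplying by a power of $f$, assume that $r=0$. By the proof of Lemma~\ref{lem:monotone}, $\varphi$ is a sum of one term $s\otimes t$ for each $a\in\ZZ/k$, with $\ord_ps=a$, together with a multiple of $1\otimes dz$ if $v=0$. This last term does not affect the leading vectors. For the others, $st$ has at most simple poles, with residues $c_a$ at $p$ and $-c_a$ at $q$. So $c'=c$ in $\PP^{k-1}$, except that the entries $0$ and $-1$ are exchanged if $v=0$.

Suppose $v=0$. By nullity, the form $\sum s't/s_*$ has no poles away from $p,q$. The function $\tilde s_a'/(\tilde s_as_*)$ takes the value $a$ at $p$ and $a+1+\varepsilon_a$ at $q$. The residue theorem gives $\sum c_a(1+\varepsilon_a)=0$. Since $\sum c_a=0$, this says $c_0=c_{-1}$, and (2) follows.

For (1), the roles of $p$ and $q$ are symmetric, so we fix $c$. Two null tensors for the same $\cL$ with the same leading term at $p$ are equal, since their difference would have $r>r'$. It remains to bound the number of bundles without a letter. Put $Z=\theta'/\theta$. By Lemma~\ref{lem:M} and \eqref{eq:c}, evaluating $M_z$ or $M_z+M_w$ at the origin gives
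\[\sum_jc_{j-1}Z(v+j\eta)=0\quad\text{if }k\nmid r,\qquad\sum_j(c_{j-1}-c_j)Z(v+j\eta)=0\quad\text{if }k\mid r.\]
In each case the coefficients sum to zero and are not all zero. So the left side is a nonconstant elliptic function of $v$, and has finitely many zeros.
\end{proof}

\subsection{Varying the modulus}
The ratios $F_j=\theta(j\eta)/\theta(\eta)$, for $k\nmid j$, are modular functions of $\Omega$ with cyclotomic Fourier coefficients. They are therefore algebraic over $\QQ(J)$, as are the derivatives $dF_j/dJ$. We use this through the following principle. Let $F\subset\CC$ be a subfield, and let $\Psi(\Omega)$ be a meromorphic function that is algebraic over $F(J)$. If $\Psi$ vanishes at a point where the value of $J$ is transcendental over $F$, then $\Psi$ is identically zero. This is seen from the constant term of its minimal polynomial. We also use the expansion
\begin{equation}\label{eq:log}
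\log\theta(z)=A(\Omega)+\log\sin(\pi z)-\sum_{m\geq1}\frac{2\cos(2\pi mz)}{m}\,\frac{Q^m}{1-Q^m}
\end{equation}
for real $z\notin\ZZ$, where $A$ is independent of $z$.

\begin{proof}[Proof of Theorem~\ref{thm:genus1}, part (3)]
Take $v=0$, and let $\rho(a)=r-1-a$. By \eqref{eq:c}, $c$ vanishes on the $\rho$-orbit $I=\{-1,r\}$, and $c'$ vanishes on the disjoint orbit $I'=\{0,r-1\}$. Since $c\neq0$ and $\sum c_a=0$, we have $k\geq3$. Call the other $\rho$-orbits \emph{ordinary}.

Exchanging the two factors of $\varphi/dz$ preserves nullity, and acts by $\rho$ on the indices of $y$, $c$ and $c'$. So the antisymmetrization of $\varphi$ is null, and its coefficients in order $r$ are
\[\bar c_a=c_a-c_{\rho(a)},\qquad\bar c'_a=c'_a-c'_{\rho(a)}.\]
By Lemma~\ref{lem:monotone}, $\bar c=0$ if and only if $\bar c'=0$.

\smallskip
\emph{Step 1: $\bar c$ is invariant under translation by $r+1$, and $\bar c'$ under translation by $r-1$.} The function $T=\theta''/\theta$ is even, has period $1$, and is regular at $0$. The equation $M_{zz}=M_{ww}$ at the origin reads
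\[\sum_jd_jT(j\eta)=0,\qquad d_j=c_{j-1}-c_{j+r}.\]
Here $d_0=0$ and $\sum d_j=0$. By the heat equation $\theta''=4\pi i\,\partial_\Omega\theta$, the function $\sum_{j\neq0}d_j\,d\log F_j/dJ$ vanishes at our $\Omega$. By the principle above, it vanishes identically. Comparing coefficients in \eqref{eq:log} gives $\sum_jd_j\cos(2\pi mj/k)=0$ for all $m\geq1$. Hence
\[0=d_j+d_{-j}=\bar c_{j-1}-\bar c_{j+r}.\]
The same argument at $(\eta,\eta)$, with $d_j=c'_j-c'_{j+r-1}$, gives $\bar c'_j=\bar c'_{j+r-1}$.

\smallskip
\emph{Step 2: in each of $c,c',\bar c,\bar c'$, nonzero entries from different ordinary orbits have irrational ratio.} On ordinary orbits, $c'_a=U_ac_a$ and $\bar c'_a=U_a\bar c_a$, where
\[U_a=\frac{\theta(a\eta)\,\theta((a-r+1)\eta)}{\theta((a+1)\eta)\,\theta((a-r)\eta)}\neq0 .\]
By \eqref{eq:log}, the coefficient of $Q$ in $\log U_a$ is
\[-8\sin(\pi r\eta)\sin(\pi\eta)\cos\big(\pi(2a-r+1)\eta\big).\]
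Since $k\nmid r$, this number determines the orbit of $a$. So $U_a/U_b$ is a nonconstant function of $\Omega$ when $a,b$ lie in different orbits. A rational ratio of entries would put its value in $\QQ(c)$ or $\QQ(c')$, contrary to the principle.

\smallskip
\emph{Step 3: $\bar c=\bar c'=0$.} If $r\equiv1$, then $\bar c$ has period $2$ and $\bar c_{-1}=\bar c_0=0$, so we are done. If $r\equiv-1$, the same applies to $\bar c'$. Otherwise $k\geq4$. Suppose that $\bar c'\neq0$, and let $G$ be generated by $\rho$ and translation by $r-1$. This group preserves $\bar c'$ up to sign. A $G$-orbit in the support of $\bar c'$ avoids $I'$, and by Step 2 it contains at most one ordinary orbit. It is not a single $\rho$-orbit, since then $a+r-1\equiv\rho(a)$ would force $\bar c'_a=-\bar c'_a$. Hence the support of $\bar c'$ is $I\cup O$ for one ordinary orbit $O$. In the same way the support of $\bar c$ is $I'\cup O$, with the same $O$.

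Now $\bar c'_1=\bar c'_r\neq0$ and $1\notin I$, so $O=\{1,r-2\}$. Similarly $\bar c_{-2}=\bar c_{r-1}\neq0$ and $-2\notin I'$, so $-2\in O$. This means $k\mid3$ or $k\mid r$, a contradiction.

\smallskip
\emph{Step 4: $c'$ has no period.} Suppose that a nonzero translation preserves $c'$, and now let $G$ be generated by it and $\rho$. By Step 3, $c'$ is constant on $G$-orbits. Since $\sum c'_a=0$, its support contains at least two of them. Each avoids $I'$ and contains at most one ordinary orbit. A $G$-orbit that is a single $\rho$-orbit has the form $\{a,a+k/2\}$ with $\rho(a)\equiv a+k/2$, and at most one such set exists. It follows that the support consists of exactly two $G$-orbits: one is an ordinary orbit, and the other is the union of $I$ and a second ordinary orbit. The equation $\sum c'_a=0$ makes the ratio of the two values rational, contradicting Step 2.
\end{proof}

\section{Critical line bundles and chains}\label{sec:chains}

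We now assemble the genus $1$ information into a bound on the critical locus. Write $u(\cL)=h^1(\End f_*\cL)$, and let $K$ be an algebraic closure of $\CC((\varpi))$.

\begin{thm}\label{thm:critical}
Suppose that $g\geq nk$. There is a cover in $\cH_g(\mu)(K)$ with the following property. If $Y\subset\Pic^d(C)$ is a closed subvariety of dimension $\delta$, and every $\cL\in Y$ is critical with $u(\cL)\geq\lambda$, then
\[\delta+\lambda\leq\tfrac23g+6nk(k-1).\]
\end{thm}

\subsection{The degenerate cover}
Choose coordinates so that $\infty\notin D$, and choose permutations of types $\mu_1,\dots,\mu_n$. At most $k-1$ transpositions turn their product into a $k$-cycle. So there is a cover $C_0\to\PP^1$ with profile $\mu_i$ over $x_i$, a point $q_0$ of total ramification over $\infty$, and at most $k-1$ further branch points, all simple. By Riemann--Hurwitz its genus satisfies
\begin{equation}\label{eq:g0}
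2g_0\leq n(k-1).
\end{equation}
Put $N=g-g_0$. Take $(E_i,p_i,q_i)$ as in Section~\ref{sec:genus1} for $1\leq i\leq N$, with invariants $J_1,\dots,J_N$ algebraically independent over $\QQ$. Let $C_{N+1}=\PP^1$ map to $\PP^1$ by a general polynomial of degree $k$, with pole $p_{N+1}$. Gluing $q_i$ to $p_{i+1}$ for $0\leq i\leq N$ gives a chain $X$ of genus $g$, which is an admissible cover of a chain of lines.

By \cite[\S4]{HM}, this cover smooths over $\CC[[\varpi]]$ with the $x_i$ held fixed, so that each node has the form $\xi\xi'=\varpi$ and maps by $(\xi^k,\xi'^k)$. The transpositions coming from $C_{N+1}$ generate $S_k$, so the generic fiber $C$ lies in $\cH_g(\mu)(K)$. Since $X$ has compact type, each $\cL\in\Pic^d(C)$ extends, after a finite base change, with restrictions $\cL_0,\dots,\cL_{N+1}$ of degrees $d-N,1,\dots,1,0$. Let $\tau_i$ be the transmission permutation of $\cL_i$ for $1\leq i\leq N$, and put $\tau=\tau_1\star\cdots\star\tau_N$.

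\subsection{Limits}

\begin{lemma}\label{lem:limit}
If $\cL$ is critical, there are nonzero null tensors $\varphi_i$ for $(E_i,\cL_i)$ whose invariants satisfy
\[-2nk\leq r_1\leq r_1'\leq r_2\leq\cdots\leq r_N\leq r_N'\leq-1 .\]
Whenever $r_i'=r_{i+1}$, the vector $c'$ of $\varphi_i$ equals the vector $c$ of $\varphi_{i+1}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a tensor showing that $\cL$ is critical. For each component of the base, a scalar multiple of $\varphi$ has a nonzero limit $\varphi_i$ there, regular away from the nodes and $D$. For $1\leq i\leq N$ the limit is null, since the family is simply branched near the smooth points of that component.

At the node $q_i=p_{i+1}$, let $\xi$ be the coordinate on the branch at $p_{i+1}$. Expand $\varphi$ as in \eqref{eq:expand}, now as a two-sided series with coefficients in a finite extension of $\CC((\varpi))$. Let $\nu(r)=\min_a\operatorname{val}C_{a,r}$, where $\operatorname{val}\varpi=1$. Then $r_{i+1}$ is the least minimizer of $\nu(r)$. Since
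\[\xi^a\otimes\xi^{r-a}\frac{d\xi}\xi=-\varpi^r\,\xi'^{-a}\otimes\xi'^{a-r}\frac{d\xi'}{\xi'},\]
$r_i'$ is the greatest minimizer of $\nu(r)+r$. Adding the two minimality inequalities gives $r_i'\leq r_{i+1}$. If both equal $r$, then both leading vectors are the reduction of $(C_{a,r})_a$.

Theorem~\ref{thm:genus1} gives $r_i\leq r_i'$. Finally, Lemma~\ref{lem:end} and \eqref{eq:g0} give $r_0'\geq1-2g_0-nk\geq-2nk$ on $C_0$, and $r_{N+1}\leq-1$ on $C_{N+1}$.
\end{proof}

\begin{lemma}\label{lem:u}
Every $\cL$ satisfies $u(\cL)\leq\inv_k(\tau)+\binom k2+(k-1)g_0$.
\end{lemma}

\begin{proof}
Write $s_\tau(a,b)=\#\{j\geq b:\tau(j)<a\}$. The bundle $f^*\cO(1)$ has a limit equal to $\cO(kq_0)$ on $C_0$ and trivial elsewhere. Semicontinuity and the formula of \cite[\S3.1]{Pfl} for the minimum of $h^0$ over twists on a chain give, for all $a,b,m$,
\[h^0\big(\cL\otimes f^*\cO(m)\big)\leq h^0\big(\cL_0((mk-a)q_0)\big)+s_\tau(a,b)+h^0\big(\cO_{\PP^1}(b-1)\big).\]
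Take $a=mk+d-N+1$ and $b=0$, so that only the middle term remains. By \cite[\S6.4]{Pfl}, it equals $h^0(\cO(\vec e\,')(m))$ for a splitting type $\vec e\,'$, independent of $m$, with $u(\vec e\,')\leq\inv_k(\tau)$.

Let $\vec e$ be the type of $\cL$, and let $S_j$ and $S_j'$ be the sums of the $j$ largest entries of $\vec e$ and $\vec e\,'$. Taking $-1-m$ to be the $j$th largest entry of $\vec e\,'$ gives $S_j\leq S_j'$. Comparing Euler characteristics gives $S_k'=S_k+g_0$. Therefore
\[u(\vec e)\leq\sum_{i<j}|e_i-e_j|=2\sum_{j<k}S_j-(k-1)S_k\leq\sum_{i<j}|e_i'-e_j'|+(k-1)g_0,\]
and the last sum is at most $u(\vec e\,')+\binom k2$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The limit of $Y$ in $\Pic(X)$ has dimension $\delta$, and each of its complex points is the limit of some $\cL\in Y$. Choose a point that is generic over a countable field of definition. Then $(\cL_1,\dots,\cL_N)$ has transcendence degree at least $\delta-g_0$ over $\QQ(J_1,\dots,J_N)$. Take tensors $\varphi_i$ as in Lemma~\ref{lem:limit}, and put
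\[I_r=\{i:r_i=r_i'=r\},\qquad-2nk\leq r\leq-1 .\]
Each $I_r$ is an interval, along which consecutive leading vectors match. Let $\delta_r$ be the transcendence degree of $(\cL_i)_{i\in I_r}$ over $\QQ(J_i:i\in I_r)$, and let $\lambda_r$ be the length of the Demazure product of the $\tau_i$ with $i\in I_r$.

At most $2nk$ indices lie in no $I_r$. Each of these contributes at most $1$ to transcendence degree and length together, because a bundle with a letter is algebraic over $\QQ(J_i)$. Both quantities are subadditive, so
\begin{equation}\label{eq:sum}
\delta+\inv_k(\tau)\leq g_0+2nk+\sum_r(\delta_r+\lambda_r).
\end{equation}

Fix $r$ with $I_r\ne\emptyset$. Call $i\in I_r$ \emph{left dependent} if $J_i$ is algebraic over $\QQ(c)$, where $c$ belongs to $\varphi_i$, and \emph{right dependent} if it is algebraic over $\QQ(c')$. Let $b_r$ and $b_r'$ count these two kinds of indices. We claim that
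\begin{equation}\label{eq:dependent}
\delta_r+b_r\leq k-2\quad\text{and}\quad\delta_r+b_r'\leq k-2 .
\end{equation}
Nullity and leading vectors are compatible with automorphisms of $\CC$. So Theorem~\ref{thm:genus1}(1) shows that $\cL_i$ and the vector $c'$ of $\varphi_i$ are algebraic over $\QQ(c,J_i)$. Start with the field of the first leading vector of $I_r$. It has transcendence degree at most $k-2$, since the entries sum to zero. Adjoin the $J_i$ from left to right, passing to the algebraic closure each time. A left dependent index adds nothing, so the final field has transcendence degree at most $k-2+|I_r|-b_r$. All the $J_i$ and $\cL_i$ with $i\in I_r$ are defined over it, so its transcendence degree is at least $|I_r|+\delta_r$. This proves the first inequality, and working from right to left proves the second.

Suppose that $k\mid r$, which happens for $2n$ values of $r$. By Theorem~\ref{thm:genus1}(2), the vector $c$ is the same throughout $I_r$. Its entries are not all equal, so some letter never occurs. The remaining reflections generate a parabolic subgroup isomorphic to $S_k$. Hence
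\[\delta_r+\lambda_r\leq k-2+\tbinom k2 .\]

Suppose that $k\nmid r$. Consider three consecutive indices in $I_r$, none of them dependent. We claim that their Demazure product has length at most $2$. This is clear unless all three have letters. In that case Theorem~\ref{thm:genus1}(3) applies, and $k\geq3$. If adjacent indices have letters $m,m'$, their common leading vector is invariant under two reflections, hence under translation by $2(m-m')$. So $2(m-m')\equiv0\pmod k$. The three letters thus name at most two reflections, and these commute, which proves the claim. Cutting $I_r$ into triples and a remainder gives $\lambda_r\leq\frac23|I_r|+b_r+b_r'+1$. By \eqref{eq:dependent},
\[\delta_r+\lambda_r\leq\tfrac23|I_r|+2k-3 .\]

Substituting in \eqref{eq:sum}, we find
\[\delta+\inv_k(\tau)\leq g_0+\tfrac23N+2nk(2k-2)+2n\tbinom k2\leq g_0+\tfrac23g+5nk(k-1).\]
The theorem follows from Lemma~\ref{lem:u}, since $kg_0+\binom k2\leq nk(k-1)$ by \eqref{eq:g0}.
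\end{proof}

\section{Flatness over the Hurwitz space}\label{sec:flat}

To pass from one cover to a general one, we need irreducibility. Statements of the following kind are well known (compare \cite{Kul}); we include a proof because our special branch points are fixed.

\begin{lemma}\label{lem:irr}
If $B\geq k^2+k$, then $\cH_g(\mu)$ has at most one component.
\end{lemma}

\begin{proof}
Describe a cover by its monodromy tuple $(\gamma_1,\dots,\gamma_n,t_1,\dots,t_B)$. We move only the simple branch points. An adjacent pair $(t,t)$ has trivial product, so carrying its two points together around another branch point conjugates the pair and changes nothing else. If the other entries generate $S_k$, the pair can therefore be turned into any pair $(t',t')$ and placed anywhere.

Among more than $k(k-1)$ transpositions, some $t$ occurs three times. Braid moves bring two copies together, and the third ensures that the other entries still generate $S_k$. In this way we can set aside $k-1$ pairs that generate $S_k$, and still extract one more pair whenever we need it. Carrying one point of the extra pair around $x_i$ conjugates $\gamma_i$ by an arbitrary transposition. So we can bring the $\gamma_i$ to prescribed representatives of their classes, while the $t_j$ generate $S_k$. Finally, by Kluitmann's theorem \cite{Klu}, the braid group acts transitively on $B$-tuples of transpositions that generate $S_k$ and have a given product.
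\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:critical} and Lemma~\ref{lem:irr} show that $\cH_g(\mu)$ is nonempty and irreducible. Twisting by $f^*\cO(1)$ reduces us to $k$ values of $d$. The locus of critical $\cL$ with $u(\cL)\geq\lambda$ is closed in the relative Picard scheme, and is empty for large $\lambda$. By Theorem~\ref{thm:critical} and semicontinuity, there is a dense open $U\subset\cH_g(\mu)$ over which, for every $\lambda$, this locus has codimension at least
\begin{equation}\label{eq:codim}
\lambda+\tfrac13g-6nk(k-1)\ \geq\ \lambda+n\tbinom k2+2 .
\end{equation}

Take a point $(f,\text{marking},\cL)$ over $U$. Put $\lambda=u(\cL)$, and let $e=h^1(\mathcal P)$ be the dimension of the tangent space to $\Bun$ at its image. The sheaf $\mathcal P$ has colength $n\binom k2$ in $\End\cE$, so $e\leq\lambda+n\binom k2$. Locally, after choosing a Poincar\'e bundle, $\Phi$ factors through a map from the smooth relative Picard scheme to a miniversal deformation space $(S,0)$ of the flagged bundle. Here $S$ is smooth of dimension $e$, and is smooth over $\Bun$.

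The fiber over $0$ is cut out by $e$ equations. By Lemma~\ref{lem:smooth}, it is smooth of codimension $e$ away from the critical locus. By \eqref{eq:codim}, its critical points have codimension at least $e+2$ in the relative Picard scheme. The fiber is thus a complete intersection of codimension $e$ that is regular in codimension one, and so it is normal. A map between smooth varieties is flat along a fiber of the expected dimension. This proves the first assertion.

It follows that $\Phi^{-1}(\cZ)$ has pure codimension $c$ over $U$, and that it is reduced, normal, or Cohen--Macaulay whenever $\cZ$ is. In characteristic $0$, these properties pass to the general fiber over $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The substack of $\Bun$ defined by a single flagged bundle has codimension
\[h^1(\mathcal P)=h^0(\mathcal P)-k^2+n\tbinom k2\geq1-k^2+n\tbinom k2 .\]
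At a point of flatness its preimage has the same codimension. The relative Picard scheme has dimension $g+B\leq3g+2k-2$, which gives the inequality. For $n\geq3$ and $k\geq10$ we have $n\binom k2\geq0.45\,nk^2$ and $k^2+2k\leq0.4\,nk^2$.
\end{proof}

\section{Transmission loci and splitting loci}\label{sec:loci}

It remains to choose the substack $\cZ$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In each degree, the image of $\Phi$ over $U$ is a quasi-compact open substack. The function $\vec a\mapsto h^0(\cL(-\sum P_i(a_i)))$ is determined by finitely many bounded values, so only finitely many such functions occur there. Since we may again twist by $f^*\cO(1)$, only finitely many substacks need to be considered, and a single dense open set of covers serves for all of them. Applying Theorem~\ref{thm:main} to the components of the $\cZ^s$ gives (1).

For (2), forget all flags but the two at $f(p)$ and $f(q)$; this is a smooth morphism. By Birkhoff's factorization, a bundle with flags at two points splits compatibly with both. Thus its sections away from these points have a basis $(s_m)_{m\in\ZZ}$ with $\ord_qs_m=m$ and $\ord_ps_m=-\alpha(m)$, where $\alpha\in\widetilde\Sigma_k$ is the transmission permutation, and $\alpha$ determines the bundle with its two flags. The cotangent space consists of the endomorphisms that raise both orders strictly. It has a basis indexed by the inversions of $\alpha$ modulo translation by $k$. So the stratum of $\alpha$ has codimension $\inv_k(\alpha)$. The locus $W^\tau(C,p,q)$ is the union of the preimages of the strata with $\alpha\geq\tau$ in Bruhat order, and these have $\inv_k(\alpha)\geq\inv_k(\tau)$.

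For (3), the closure of the stratum of splitting type $\vec e$ has pure codimension $u(\vec e)$. It is locally modeled on a Schubert variety of finite codimension in the affine flag scheme, and such varieties are normal and Cohen--Macaulay \cite[\S3]{KS}. So Theorem~\ref{thm:main} applies. By \cite{Lar}, $W^{\vec e}(f)$ is nonempty for every cover when $u(\vec e)\leq g$.

Finally, suppose that $u(\vec e)<g$, and consider the universal splitting locus over the smooth irreducible space of all covers of degree $k$ and genus $g$. Its components have codimension at most $u(\vec e)$, so those meeting the fiber $W^{\vec e}(f)$ dominate the base. The general fiber is irreducible by \cite[Theorem 1.2]{LLV}. By Zariski's connectedness theorem $W^{\vec e}(f)$ is connected, and being normal, it is irreducible.
\end{proof}

\section{Questions}

Our argument shows that the critical locus is small, but not that it is empty.

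\begin{qu}
For $g$ large compared with $nk^2$, is $\Phi$ smooth over a dense open subset of $\cH_g(\mu)$?\end{qu}

Proposition~\ref{prop:sharp} concerns flags, and places no restriction on the splitting loci alone. Some hypothesis is still needed for these, since any cover becomes an isolated point of a Hurwitz space when all of its branch points are declared special.

\begin{qu}
What is the least genus from which Corollary~\ref{cor:main}(3) holds for all profiles? Is it $O(nk)$?
\end{qu}

Finally, we have used characteristic $0$ in the construction of $C_0$, in Lemma~\ref{lem:irr}, and in Section~\ref{sec:genus1}.

\begin{qu}
Does the flatness in Theorem~\ref{thm:main} hold in positive characteristic, at least when the special fibers are tame?
\end{qu}

\end{document}
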